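# Affine coinvariants and cyclotomic double affine Hecke algebras: a direct approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short algebraic proof of the theorem of Varagnolo and Vasserot on the coinvariants functor from an affine parabolic category $\mathcal O$ to the category $\mathcal O$ of a cyclotomic rational double affine Hecke algebra. In an appendix we show directly that, for suitable parameters, this functor restricts to an equivalence.

## Introduction

Let $\mathbf H$ be the rational double affine Hecke algebra of the group $G(\ell,1,n)$. In [VV], Varagnolo and Vasserot construct a functor $\mathfrak E$ from a parabolic category $\mathcal O$ of affine $\mathfrak{gl}_m$ to the category $\mathcal O$ of $\mathbf H$. Their main result is that $\mathfrak E$ is right exact, takes parabolic Verma modules to standard modules or to zero, respects the orders, and is exact on standardly filtered modules. They obtain the $\mathbf H$-action from the orbifold Knizhnik–Zamolodchikov connection. For exactness they untwist the coinvariants, extend the Kazhdan–Lusztig tensor product to the parabolic category, and use the KZ functor.

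For $\ell=1$ the functor is due to Suzuki [S], following [AST]. Explicit operators in that case and in its trigonometric version appear in [S] and [KN]; see also [P]. The appendix of [VV] shows that Suzuki's functor restricts to an equivalence, using the Kazhdan–Lusztig equivalence with the quantum group. For general $\ell$ an equivalence was conjectured in [VV] and proved in [RSVV] and [L], through highest weight covers rather than through $\mathfrak E$.

We prove the main result of [VV] using only the PBW theorems and Schur–Weyl duality. The operators are those of [S] and [VV]; what changes is the proof. The relations to be checked are linear over the polynomial ring, so it suffices to check them on constant tensors. Exactness holds because $\mathfrak E$ sees only the action of the opposite parabolic subalgebra, over which standardly filtered modules are projective. The argument allows a twist by any character of the Levi subalgebra, a device used in type $BC$ in [EFM].

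Section 1 recalls the two algebras, Section 2 constructs the action, and Section 3 proves the main theorem. These sections do not depend on the appendix. The appendix reproves the equivalence for $\ell=1$, and the same argument covers every $\ell$.

## Contents

0. Notations
1. The cyclotomic rational DAHA and the affine category $\mathcal O$
2. The action on affine coinvariants
3. The functor $\mathfrak E$ and the standard modules

A. Appendix: the functor $\mathfrak E$ as an equivalence

## 0. Notations

**0.1.** Fix integers $n,m,\ell>0$, a composition $\nu\in\mathbb N^\ell$ of $m$, and $\kappa\in\mathbb C\setminus\mathbb Q_{\geqslant0}$. All congruences are modulo $\ell$. Cut $\{1,\dots,m\}$ into consecutive blocks of sizes $\nu_1,\dots,\nu_\ell$, and let $p(a)$ be the number of the block containing $a$. Let $\mathfrak h\subset\mathfrak{gl}_m$ be the block diagonal subalgebra, and put $\rho=(m,\dots,1)$.

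A weight $\lambda\in\mathbb C^m$ is *$\nu$-dominant* if it is the highest weight of a finite dimensional simple $\mathfrak h$-module $L(\lambda)$. Let $\mathcal P_{n,\nu}$ be the set of $\ell$-partitions of $n$ whose $p$-th component has at most $\nu_p$ rows, for all $p$. We view them as $\nu$-dominant weights. The $\ell$-partition $\lambda^\circ$ has the components of $\lambda$ in reverse order. The content $\mathrm{ct}$ of a box is its column minus its row.

**0.2.** Fix $\pi_1,\dots,\pi_\ell\in\mathbb C$, and let $\pi$ be the weight $(\pi_{p(a)})_a$. Put $\eta_p=\pi_p+\nu_p+\dots+\nu_\ell$ for $1\leqslant p\leqslant\ell$. Extend these sequences to $\mathbb Z$ by
$$\nu_{p+\ell}=\nu_p,\qquad \pi_{p+\ell}=\pi_p-(\kappa-m),\qquad\eta_{p+\ell}=\eta_p-\kappa .$$
Then
$$\eta_p-\eta_{p+1}=\pi_p-\pi_{p+1}+\nu_p\qquad(p\in\mathbb Z).\tag{0.1}$$
The parameters of $\mathbf H$ will be
$$h=1/\kappa,\qquad h_{-p}=(\eta_p-\eta_{p+1})/\kappa-1/\ell\qquad(p\in\mathbb Z/\ell).\tag{0.2}$$
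The setting of [VV, sec. 6] is $\pi_p=-(\kappa-m)p/\ell$. It gives $h_{-p}=\nu_p/\kappa-m/\ell\kappa$, as in that paper.

## 1. The cyclotomic rational DAHA and the affine category $\mathcal O$

**1.1. The algebra $\mathbf H$.** Let $\varepsilon$ be a primitive $\ell$-th root of unity. Let $W=\mathfrak S_n\ltimes(\mathbb Z/\ell)^n$, with transpositions $s_{ij}$ and diagonal generators $\varepsilon_i$. A vector has *$i$-th colour* $q_i\in\mathbb Z/\ell$ if $\varepsilon_i$ acts on it by $\varepsilon^{-q_i}$. Functions of the colours are elements of $\mathbb CW$; for instance $1(q_i\equiv q_j)$ is an idempotent.

The algebra $\mathbf H$ is generated by $W$, commuting elements $x_1,\dots,x_n$ and commuting elements $Y_1,\dots,Y_n$. The group $\mathfrak S_n$ permutes each family, $x_i$ raises $q_i$ by one, $Y_i$ lowers it by one, and both preserve the other colours. For $i\ne j$,
$$[Y_i,x_i]=\eta_{q_i}-\eta_{q_i+1}+\sum_{k\neq i}s_{ik}\,1(q_i\equiv q_k),\qquad [Y_i,x_j]=-s_{ij}\,1(q_i\equiv q_j+1).\tag{1.1}$$
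These are the relations of [VV, sec. 1.2] for the parameters (0.2), with $Y_i=\kappa y_i/\ell$ and the sums over roots of unity carried out. The PBW theorem [EG] says that $\mathbf H=\mathbb C[x]\otimes\mathbb CW\otimes\mathbb C[Y]$.

Let $\mathcal H$ be the category of $\mathbf H$-modules on which the $Y_i$ act locally nilpotently. Let $\mathcal H^{fg}$ consist of those which are finitely generated over $\mathbb C[x]$. For an $\ell$-partition $\lambda$ of $n$, let $\mathfrak X_\lambda$ be the simple $W$-module in which $\lambda_p$ has colour $1-p$. The standard module $\Delta_\lambda=\mathbb C[x]\otimes\mathfrak X_\lambda$ is induced from $\mathfrak X_\lambda$, with the $Y_i$ acting by zero. The order is defined by $\Delta_\mu\prec\Delta_\lambda\iff\theta_\mu-\theta_\lambda\in\mathbb Z_{>0}$, where
$$\theta_\lambda=\ell\sum_p\sum_{\square\in\lambda_p}\bigl(h\,\mathrm{ct}(\square)+h_1+\dots+h_{p-1}\bigr).$$

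**1.2. The Dunkl operators.** Induce any $W$-module in the same way, and write $D_i$ for the action of $Y_i$. For a vector $\tau$ of this $W$-module with colours $p_1,\dots,p_n$, and for $\alpha\in\mathbb N^n$, we have
$$x_iD_i(x^\alpha\tau)=(\eta_{p_i}-\eta_{p_i+\alpha_i})x^\alpha\tau+\sum_{j\ne i}\Bigl(\sum_{r=1}^{\alpha_i}-\sum_{r=1}^{\alpha_j}\Bigr)x^\alpha(x_i/x_j)^{r-\alpha_i}s_{ij}\tau ,\tag{1.2}$$
where only the integers $r\equiv\alpha_i+p_i-p_j$ are kept.

This follows by induction on $\alpha$. Raising $\alpha_j$, for $j\neq i$, multiplies the right side by $x_j$ and subtracts the term $r=\alpha_j+1$. Raising $\alpha_i$ multiplies it by $x_i$, adds the term $r=\alpha_j+1$ for each $j$, and adds one difference of $\eta$'s. These are the changes prescribed by (1.1).

Section 2 needs only two cases, in which $j\neq i$ and $1\leqslant r\leqslant s$:
$$D_i(x_j^s\tau)=-\sum_{r\equiv p_i-p_j}x_i^{r-1}x_j^{s-r}s_{ij}\tau,\tag{1.3}$$
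$$D_i(x_i^s\tau)=(\eta_{p_i}-\eta_{p_i+s})x_i^{s-1}\tau+\sum_{j\neq i}\ \sum_{r\equiv s+p_i-p_j}x_i^{r-1}x_j^{s-r}s_{ij}\tau.\tag{1.4}$$

**1.3. The affine Lie algebra.** Let $\hat{\mathfrak g}$ be the central extension of $\mathfrak{gl}_m[t,t^{-1}]$ with
$$[\xi t^k,\zeta t^{k'}]=[\xi,\zeta]t^{k+k'}+k\,\delta_{k+k',0}\bigl((\kappa-m)\operatorname{tr}(\xi\zeta)+\operatorname{tr}\xi\operatorname{tr}\zeta\bigr).$$
The central element acts by $1$ on all modules.

The term $\operatorname{tr}\xi\operatorname{tr}\zeta$ is taken from [P] and does not appear in [VV]. It is needed in Proposition 2.3, but it does not change the category. Indeed, multiplying $\mathrm{id}\otimes t^k$ by $\kappa/(\kappa-m)$ for $k>0$ identifies the two algebras, their parabolic subalgebras and their Verma modules.

Relabel the basis by setting
$$E^r_{ab}=e_{ab}t^k-\delta_{r,0}\delta_{ab}\pi_{p(a)}\quad\text{if } r=k\ell+p(b)-p(a),$$
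and $E^r_{ab}=0$ if $r\not\equiv p(b)-p(a)$. The bracket of two nonzero such elements is
$$[E^r_{ab},E^s_{cd}]=\delta_{bc}E^{r+s}_{ad}-\delta_{ad}E^{r+s}_{cb}+\delta_{r+s,0}\Bigl(\delta_{bc}\delta_{ad}(\pi_{p(a)}-\pi_{p(a)+r})+\delta_{ab}\delta_{cd}\frac r\ell\Bigr).\tag{1.5}$$
The $E^r_{ab}$ with $r\geqslant0$ and the centre span the standard parabolic subalgebra $\hat{\mathfrak q}$ of type $\nu$. Those with $r>0$ span its nilradical $\mathfrak u$, which we grade by $r$. Put
$$\mathfrak a=\operatorname{span}\{e_{ab}z^r\ ;\ r\geqslant0,\ r\equiv p(a)-p(b)\}\subset\mathfrak{gl}_m[z].$$
By (1.5), the Lie algebra $\mathfrak a$ acts on every $\hat{\mathfrak g}$-module through $e_{ab}z^r\mapsto E^{-r}_{ab}$. Its part of degree zero is $\mathfrak h$.

**1.4. The category $\hat{\mathcal O}$.** Let $\hat{\mathcal O}$ be the category of $\hat{\mathfrak g}$-modules which are $\mathfrak h$-semisimple, $\hat{\mathfrak q}$-locally finite and smooth. Smooth means that each vector is killed by all elements of $U(\mathfrak u)$ of large enough degree.

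For a $\nu$-dominant $\lambda$, let $\Delta(\lambda)$ be the parabolic Verma module of highest weight $\lambda+\pi$. By the PBW theorem,
$$\Delta(\lambda)=U(\mathfrak a)\otimes_{U(\mathfrak h)}L(\lambda)\quad\text{as an $\mathfrak a$-module}.\tag{1.6}$$
A module is *standardly filtered* if it has a finite filtration whose quotients are parabolic Verma modules.

Put $\bar\lambda=\lambda+\pi+\rho$. The linkage order $\trianglelefteq$ on $\nu$-dominant weights is generated by the following steps $\mu\lhd\lambda$. Take $a\ne b$ and $k\in\mathbb N$ such that
$$k\ell+p(b)-p(a)>0,\qquad N:=\bar\lambda_a-\bar\lambda_b+k\kappa\in\mathbb Z_{>0}.\tag{1.7}$$
Then $\bar\mu$ is obtained from $\bar\lambda$ by subtracting $N$ from the $a$-th entry, adding $N$ to the $b$-th entry, and permuting within blocks. This is the order of [VV, sec. 5.2], written in coordinates.

## 2. The action on affine coinvariants

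In this section $M$ is any $\hat{\mathfrak g}$-module in which each vector is killed by the $E^r_{ab}$ with $r\gg0$.

**2.1. Definition of $\mathfrak E$.** Let $V$ be the space of row vectors, with basis $v_1,\dots,v_m$, so that $v_ae_{bc}=\delta_{ab}v_c$. Give $v_a$ the colour $p(a)$. Then $V^{\otimes n}$ is a $W$-module, and
$$P=V[z]^{\otimes n}=\mathbb C[x]\otimes V^{\otimes n}$$
is the induced $\mathbf H$-module of Section 1.2. The Lie algebra $\mathfrak a$ acts on the right of $P$ by $u\cdot e_{ab}z^r=\sum_jx_j^r\,u(e_{ab})_j$, where the subscript $j$ indicates the tensor factor. This action commutes with $\mathbb C[x]$ and with $W$. Set
$$\mathfrak E(M)=P\otimes_{U(\mathfrak a)}M .$$
On $P\otimes M$ define
$$\Gamma_i(u\otimes w)=\sum_{r\geqslant1}\sum_{a,b}x_i^{r-1}u(e_{ab})_i\otimes E^r_{ba}w,\qquad Y_i=D_i+\Gamma_i .$$
For the weight $\pi$ of [VV], these are the functor (6.1) and the operators (3.8) of that paper, up to $t\mapsto-t$ and the normalisations above.

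If $u=v_{a_1}\otimes\dots\otimes v_{a_n}$, we write $u[i\to b]$ for $u$ with its $i$-th factor replaced by $v_b$.

**2.2. Proposition.** *The operators $Y_i$ make $P\otimes M$ an $\mathbf H$-module.*

*Proof.* The $\Gamma_i$ commute with $\mathbb C[x]$ and transform under $W$ as the $D_i$ do. So only the relation $[Y_i,Y_j]=0$ needs a proof.

The commutator of $[Y_i,Y_j]$ with $x_k$ is $[Y_i,[Y_j,x_k]]-[Y_j,[Y_i,x_k]]$. The relations already verified rewrite it as $\sum_lg_lY_l$ with $g_l\in\mathbb CW$. The same expression vanishes in $\mathbf H$, so all $g_l$ are zero by the PBW theorem. Thus $[Y_i,Y_j]$ is $\mathbb C[x]$-linear.

It is therefore enough to apply it to $u\otimes w$ with $u=v_{a_1}\otimes\dots\otimes v_{a_n}$. There it equals $D_i\Gamma_j-D_j\Gamma_i+[\Gamma_i,\Gamma_j]$. Put $a=a_i$ and $b=a_j$. By (1.3),
$$D_i\Gamma_j(u\otimes w)=-\sum_{r,s\geqslant1}\ \sum_{c\,:\,r\equiv p(a)-p(c)}x_i^{r-1}x_j^{s-1}\,u[i\to c,\,j\to a]\otimes E^{r+s}_{cb}w .$$
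On the other hand,
$$[\Gamma_i,\Gamma_j](u\otimes w)=\sum_{r,s\geqslant1}\sum_{c,d}x_i^{r-1}x_j^{s-1}\,u[i\to c,\,j\to d]\otimes[E^r_{ca},E^s_{db}]w .$$
By (1.5) the bracket is $\delta_{ad}E^{r+s}_{cb}-\delta_{cb}E^{r+s}_{da}$. Its first term cancels $D_i\Gamma_j$. By symmetry, its second term cancels $-D_j\Gamma_i$. ∎

**2.3. Proposition.** *This action descends to $\mathfrak E(M)$.*

*Proof.* Let $\xi=e_{cd}z^s\in\mathfrak a$. We must show that $Y_i(u\otimes\xi w)-Y_i(u\xi\otimes w)$ vanishes in $\mathfrak E(M)$. Since $[Y_i,x_k]\in\mathbb CW$, the image of this difference in $\mathfrak E(M)$ is $\mathbb C[x]$-linear in $u$. So assume $u=v_{a_1}\otimes\dots\otimes v_{a_n}$, and put $a=a_i$. Then $D_iu=0$, and in $\mathfrak E(M)$ we have
$$Y_i(u\otimes\xi w)=\sum_{r,b}x_i^{r-1}\bigl(u[i\to b]\cdot\xi\bigr)\otimes E^r_{ba}w+\sum_{r,b}x_i^{r-1}u[i\to b]\otimes[E^r_{ba},E^{-s}_{cd}]w .$$
By (1.5), the terms with $r>s$ in the second sum add up to
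$$\sum_{r\geqslant1}x_i^{r+s-1}\Bigl(\delta_{ac}\sum_bu[i\to b]\otimes E^r_{bd}w-u[i\to d]\otimes E^r_{ca}w\Bigr).$$
The negative part cancels the action of $\xi$ on the $i$-th factor in the first sum. What remains of these terms and of the first sum is $\Gamma_i(u\xi\otimes w)$.

For $r\leqslant s$ the bracket lies in $\mathfrak a+\mathbb C$, so we can move it across the tensor sign. These terms give $R\otimes w$, where
$$\begin{aligned}R={}&\delta_{ac}\sum_{b,\ r\equiv p(a)-p(b)}x_i^{r-1}u[i\to b]\cdot e_{bd}z^{s-r}\ -\sum_{r\equiv p(a)-p(d)}x_i^{r-1}u[i\to d]\cdot e_{ca}z^{s-r}\\&+\delta_{ac}(\pi_{p(d)}-\pi_{p(d)+s})\,x_i^{s-1}u[i\to d]+\delta_{cd}\frac s\ell\,x_i^{s-1}u\end{aligned}$$
and $1\leqslant r\leqslant s$. It remains to check that $R=D_i(u\xi)$.

Consider the action on the $i$-th factor in the two sums. The second sum gives $-\delta_{cd}(s/\ell)x_i^{s-1}u$, which cancels the last term. The first gives $\delta_{ac}(\nu_{p(d)}+\dots+\nu_{p(d)+s-1})x_i^{s-1}u[i\to d]$. By (0.1), this and the third term add up to
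$$\delta_{ac}(\eta_{p(d)}-\eta_{p(d)+s})\,x_i^{s-1}u[i\to d].$$
The action on a factor $j\ne i$ gives
$$\delta_{ac}\sum_{r\equiv p(a)-p(a_j)}x_i^{r-1}x_j^{s-r}u[i\to a_j,\,j\to d]\ -\ \delta_{a_jc}\sum_{r\equiv p(a)-p(d)}x_i^{r-1}x_j^{s-r}u[i\to d,\,j\to a].$$
Since $s\equiv p(c)-p(d)$, these are exactly the terms obtained by applying (1.4) and (1.3) to $u\xi=\sum_j\delta_{a_jc}\,x_j^su[j\to d]$. ∎

## 3. The functor $\mathfrak E$ and the standard modules

We can now prove the main theorem. For the weight $\pi$ of [VV], Section 2 and the statement below are Propositions 3.6, 6.3, 6.4 and Corollary 7.8 of that paper.

**3.1. Theorem.** *(a) The functor $\mathfrak E$ is right exact. It takes $\hat{\mathcal O}$ to $\mathcal H$, and its finitely generated modules to $\mathcal H^{fg}$.*

*(b) We have $\mathfrak E(\Delta(\lambda))\simeq\Delta_{\lambda^\circ}$ if $\lambda\in\mathcal P_{n,\nu}$, and $\mathfrak E(\Delta(\lambda))=0$ for every other $\nu$-dominant $\lambda$.*

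*(c) If $\lambda,\mu\in\mathcal P_{n,\nu}$ and $\mu\trianglelefteq\lambda$, then $\Delta_{\mu^\circ}\preccurlyeq\Delta_{\lambda^\circ}$.*

*(d) A short exact sequence $0\to M'\to M\to M''\to0$ in $\hat{\mathcal O}$, with $M''$ standardly filtered, stays exact under $\mathfrak E$. In particular, $\mathfrak E$ restricts to an exact functor between the categories of standardly filtered modules.*

*Proof.* (a) A tensor product is right exact. Let $u\in P$ have degree $d$, and let $w\in M$ be killed by $U(\mathfrak u)$ in degrees $>e$. Apply a word of length $N$ in the $D_i$ and $\Gamma_i$ to $u\otimes w$. A term in which $U(\mathfrak u)$ acts in degree $r$ has polynomial degree $d+r-N$. So the result is zero if $N>d+e$, and $\mathfrak E(M)\in\mathcal H$.

If $M$ is finitely generated, then $M=U(\mathfrak a)M_0$ for a finite dimensional $\hat{\mathfrak q}$-submodule $M_0$. Hence $V^{\otimes n}\otimes M_0$ generates $\mathfrak E(M)$ over $\mathbb C[x]$.

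(b) By (1.6),
$$\mathfrak E(\Delta(\lambda))=\mathbb C[x]\otimes\mathfrak X,\qquad\mathfrak X=V^{\otimes n}\otimes_{U(\mathfrak h)}L(\lambda).$$
Both $D_i$ and $\Gamma_i$ kill $V^{\otimes n}\otimes L(\lambda)$, so this is the $\mathbf H$-module induced from $\mathfrak X$. Decompose $V^{\otimes n}$ by colours and apply Schur–Weyl duality in each block. We find that $\mathfrak X=0$ unless $\lambda\in\mathcal P_{n,\nu}$. In that case $\mathfrak X$ is the simple module in which $\lambda_p$ has colour $p$, namely $\mathfrak X_{\lambda^\circ}$.

(c) Put
$$\vartheta(\lambda)=\frac{\ell}{2\kappa}\sum_a\bar\lambda_a^2+\sum_ap(a)\bar\lambda_a .$$
A step (1.7) increases $\sum\bar\lambda_a^2$ by $2Nk\kappa$. It therefore increases $\vartheta$ by the positive integer $N(k\ell+p(b)-p(a))$.

Adding a box to $\lambda_p$ increases $\vartheta(\lambda)$ by $\frac\ell\kappa(\eta_p+\mathrm{ct}+\frac12)+p$. By (0.2), it increases $\theta_{\lambda^\circ}$ by $\frac\ell\kappa(\eta_p+\mathrm{ct}-\eta_\ell)+p-\ell$. The difference does not depend on the box, so $\vartheta(\lambda)-\theta_{\lambda^\circ}$ is constant on $\mathcal P_{n,\nu}$. This proves (c).

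(d) By (1.6), each $\Delta(\lambda)$ is projective in the category of $\mathfrak h$-semisimple $\mathfrak a$-modules. Hence so is $M''$, and the sequence splits over $\mathfrak a$. It therefore stays exact under $P\otimes_{U(\mathfrak a)}-$. The last assertion follows from (b). ∎

## A. Appendix: the functor $\mathfrak E$ as an equivalence

Assume now that $\nu_p\geqslant n$ for all $p$, and that $\eta_p-\nu_p$ is the same for $p=1,\dots,\ell$. If $\ell=1$, this only says that $n\leqslant m$. Let $\mathcal A\subset\hat{\mathcal O}$ consist of the modules of finite length whose composition factors are tops of the $\Delta(\lambda)$ with $\lambda\in\mathcal P_{n,\nu}$.

**A.1. Theorem.** *The functor $\mathfrak E$ is an equivalence of highest weight categories $\mathcal A\to\mathcal H^{fg}$.*

For $\ell=1$ this is [VV, thm. A.5.1], without its restriction on $\exp(2i\pi h)$. For general $\ell$ it gives the equivalence of [RSVV] and [L], with the parameters matched by (0.2).

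The proof adds columns to the partitions until $\mathfrak E$ becomes exact in a given degree, and then removes them using Dunkl–Opdam eigenvalues. Stable limits of this kind occur in Uglov's work [U]. Row and column removal is a classical idea; see [BS] for Cherednik algebras. The final criterion, by standard and costandard modules, is also known; compare [F].

**A.2. Reminders.** We use two standard facts.

1. Take a finite set of $\nu$-dominant weights which is closed downwards for $\trianglelefteq$. The finite length modules with the corresponding composition factors form a highest weight category. Its standard objects are the $\Delta(\lambda)$, and its costandard objects are their contragredient duals $\nabla(\lambda)$, which have the same composition factors. See [KK], [RW], [CPS], or [RSVV, sec. 5].
2. The category $\mathcal H^{fg}$ is a highest weight category with standard objects $\Delta_\lambda$. Its costandard objects are the coinduced modules $\nabla_\lambda=\bigoplus_e\operatorname{Hom}(\mathbb C[Y]_e,\mathfrak X_\lambda)$, with $x_i$ acting by zero on $\mathfrak X_\lambda$. See [GGOR, sec. 2].

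Adding a constant to all the $\pi_p$ amounts to twisting by an automorphism. So we may assume that $\eta_p=\nu_p$ for $1\leqslant p\leqslant\ell$. Then $\mathcal P_{n,\nu}$ consists of the $\nu$-dominant $\lambda$ of sum $n$ such that all $\bar\lambda_a$ are positive integers.

In a step (1.7) from such a weight, $k\kappa$ is an integer, hence $k\kappa\leqslant0$. The two new entries, $\bar\lambda_b-k\kappa$ and $\bar\lambda_b+N$, are again positive. So fact 1 applies to $\mathcal A$. In particular, every object of $\mathcal A$ has a presentation by standardly filtered objects.

Let $L_0$ be the Sugawara operator. The generalised eigenspaces of $\ell L_0+\sum_ap(a)e_{aa}$ grade each $M\in\mathcal A$ functorially. The graded pieces are finite dimensional, and $E^r_{ab}$ has degree $-r$. Then $\mathfrak E(M)$ is graded, with $\deg x_i=1$.

**A.3. Adding columns.** For $k\geqslant0$, let $\mathfrak E_k$ be the functor $\mathfrak E$ with $n$ replaced by $n_k=n+km$ and each $\pi_p$ by $\pi_p-k$. Then $\eta_p$ becomes $\nu_p-k$. The label of $\Delta(\lambda)$ becomes $\lambda+k$, obtained by adding $k$ columns of height $\nu_p$ to each $\lambda_p$.

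Let $V'=\bigoplus_pV'_p$ be the dual of $V=\bigoplus_pV_p$, with the dual colours and with indices read modulo $\ell$. The part of $V'\otimes V[z]$ of colour zero is the associative algebra $\mathfrak a$. Put
$$F_k(M)=\bigl(V'^{\otimes n_k}\otimes\mathfrak E_k(M)\bigr)^W=(\mathfrak a^{\otimes n_k})^{\mathfrak S_{n_k}}\otimes_{U(\mathfrak a)}M,$$
where $W$ is now the group of rank $n_k$. The functor $F_k$ is right exact, and it is exact on standardly filtered modules. By Newton's identities, the algebra of symmetric tensors is generated by the sums $\sum_i\xi_i$ with $\xi\in\mathfrak a$. So the map
$$\iota_k:M\to F_k(M),\qquad w\mapsto1\otimes w,$$
is surjective.

**A.4. Lemma.** *Fix a degree. For $k\gg0$, the map $\iota_k$ is bijective in that degree for all $M\in\mathcal A$.*

*Proof.* Using presentations, we may assume $M=\Delta(\lambda)$. It is then enough to compare dimensions. Write $S_\beta$ for Schur functors, and put $C_p=\bigoplus_{r>0}V'_{p+r}z^r$. Then $\mathfrak a=\bigoplus_p(V'_p\oplus C_p)\otimes V_p$. The Cauchy and branching formulas [M, ch. I] give
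$$F_k(\Delta(\lambda))=\bigotimes_pS_{\lambda_p+k}(V'_p\oplus C_p)=\bigotimes_p\bigoplus_\beta S_{(\lambda_p+k)/\beta}(V'_p)\otimes S_\beta(C_p).$$
The skew factor is the polynomial part of $S_{\lambda_p+k}(V'_p)\otimes S_\beta(V_p)$. If $|\beta|\leqslant k$, it is all of this space.

So, in degrees at most $k$ above the lowest, $F_k(\Delta(\lambda))$ has the dimensions of $L(\lambda)\otimes\operatorname{Sym}(\bigoplus_pC_p\otimes V_p)$. By (1.6), these are the dimensions of $\Delta(\lambda)$. ∎

**A.5. The Dunkl–Opdam operators.** Taking $q_i\in\{1,\dots,\ell\}$, put
$$Z_i=x_iY_i+\sum_{j<i}s_{ij}\,1(q_i\equiv q_j)+\eta_{q_i}.$$
These elements commute with each other and with the colours [DO, sec. 3]. With $s=s_{i,i+1}$ we have $Z_{i+1}=sZ_is+s\,1(q_i\equiv q_{i+1})$, and $s$ commutes with the other $Z_j$.

Hence the symmetric polynomials in the pairs $(q_i,Z_i)$ commute with $W$. They split $F_k(M)$ into graded generalised eigenspaces $F_k(M)_\chi$, labelled by multisets $\chi$ of $n_k$ pairs.

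A *filling* of $\lambda+k$ is a function $\varphi=(\varphi_p)$ from its boxes to $\mathbb N$ which increases weakly along rows and columns. For a box in the $p$-th component, write $p+\varphi(\square)=q+g\ell$ with $1\leqslant q\leqslant\ell$. Attach to the box the pair
$$\bigl(q,\ \nu_p-k+\mathrm{ct}(\square)+g\kappa\bigr).$$
Let $\chi(\varphi)$ be the multiset of these pairs. For the zero filling we write $\chi(\lambda+k)$. The next lemma is a form of [G, thm. 5.1].

**A.6. Lemma.** *The dimension of $F_k(\Delta(\lambda))_\chi$ is the sum, over the fillings of $\lambda+k$ with $\chi(\varphi)=\chi$, of the dimensions of*
$$\bigotimes_{p,r}S_{\varphi_p^{-1}(r)}(V'_{p+r}).$$

*Proof.* Filter $\mathfrak E_k(\Delta(\lambda))=\mathbb C[x]\otimes\mathfrak X$ by the dominance order on the sorted exponents. The quotient attached to a weakly decreasing $\alpha$ is the $W$-module induced from $x^\alpha\otimes\mathfrak X$ over the stabiliser of $\alpha$. In this quotient, (1.2) gives
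$$Z_i(x^\alpha\tau)=x^\alpha\Bigl(\eta_{p_i}-\eta_{p_i+\alpha_i}+\eta_{q_i}+\sum_js_{ij}\,1(p_i\equiv p_j)\Bigr)\tau .$$
The sum is over the $j$ with $\alpha_j<\alpha_i$, and the $j<i$ with $\alpha_j=\alpha_i$. Indeed, if $\alpha_j>\alpha_i$, the term $r=\alpha_j$ of (1.2) cancels the transposition in $Z_i$.

These sums are the Jucys–Murphy elements for an ordering of the indices by increasing $\alpha_i$. They act on Young's basis by contents. The branching rule splits $\mathfrak X$, over the stabiliser of $\alpha$, into products of skew modules. There is one summand for each filling with entries $\alpha$, and its character is $\chi(\varphi)$. Schur–Weyl duality gives the stated tensor product. ∎

**A.7. Lemma.** *For $\mu\in\mathcal P_{n,\nu}$ and $k\geqslant1$, there is an isomorphism of graded spaces*
$$F_k(M)_{\chi(\mu+k)}\simeq F_{k-1}(M)_{\chi(\mu+k-1)},$$
*natural in $M\in\mathcal A$.*

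*Proof. Step 1: the map.* Let $\omega:V[z]^{\otimes m}\to\mathbb C$ set $z=0$ and take the determinant. We have $\omega(u\xi)=\omega(u)\operatorname{tr}(\xi|_{z=0})$. So applying $\omega$ to the first $m$ factors defines a map $\mathfrak E_k(M)\to\mathfrak E_{k-1}(M)$.

Together with the determinant on $V'^{\otimes m}$, it gives $\psi:F_k(M)\to F_{k-1}(M)$ with $\psi\iota_k=m!\,\iota_{k-1}$. In particular, $\psi$ is onto.

*Step 2: the eigenvalues.* For $i,j\leqslant m$ we have $\omega x_i=0$ and $\omega s_{ij}=-\omega$. Moreover, $\omega$ vanishes unless each colour $p$ occurs $\nu_p$ times. Hence $\omega$ turns the pairs $(q_i,Z_i)$, $i\leqslant m$, into the pairs $(p,r-k)$ with $1\leqslant r\leqslant\nu_p$. These are the pairs of the first columns of $\mu+k$.

For $i>m$ we claim that $\omega Z_i=Z_{i-m}\omega$. The operator $x_i\Gamma_i$ and the terms involving $j>m$ commute with $\omega$. Consider the terms of $Z_i(x^\alpha\tau)$ which involve an index $j\leqslant m$ and are not divisible by $x_j$.

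- If $\alpha_j>0$, such terms occur only for $\alpha_i=0$. They are the term $r=\alpha_j$ of (1.2) and the transposition in $Z_i$, and they cancel.
- If $\alpha_j=0$, there is exactly one, namely $x^\alpha s_{ij}\,1(p_i\equiv p_j)\tau$.

On $V^{\otimes n_k}$ we have
$$\sum_{j\leqslant m}s_{ij}\,1(p_i\equiv p_j)=\sum_{p(a)=p(b)}(e_{ab})_i\sum_{j\leqslant m}(e_{ba})_j ,$$
and $\omega$ turns this operator into $1$. This accounts for the change in $\eta$, and proves the claim. Therefore $\psi$ maps $F_k(M)_{\chi(\mu+k)}$ onto $F_{k-1}(M)_{\chi(\mu+k-1)}$.

*Step 3: the dimensions.* Using presentations, it suffices to compare dimensions for $M=\Delta(\lambda)$. Let $\varphi$ be a filling of $\lambda+k$ with $\chi(\varphi)=\chi(\mu+k)$. The numbers in $\chi(\mu+k)$ are integers $\geqslant1-k$, and $1-k$ occurs exactly once with each colour.

The bottom box of the first column of $\lambda_p+k$ contributes a pair $(q,1-k+g\kappa)$. Since $\kappa\notin\mathbb Q_{\geqslant0}$, this forces $g=0$, so $q\geqslant p$. The $\ell$ colours obtained in this way are distinct. Hence $q=p$ for every $p$, and $\varphi$ vanishes on the first columns.

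Deleting these columns gives a bijection onto the fillings of $\lambda+k-1$ with character $\chi(\mu+k-1)$. It changes the spaces in Lemma A.6 only by determinants. ∎

**A.8. Proposition.** *The functor $\mathfrak E$ is exact on $\mathcal A$.*

*Proof.* Let $M'\subset M$ in $\mathcal A$, and suppose that $\mathfrak E(M')\to\mathfrak E(M)$ has a nonzero kernel. This kernel is a graded object of $\mathcal H$. So it contains a homogeneous copy of some $\mathfrak X_{\mu^\circ}$ which is killed by the $Y_i$. The character of this copy is $\chi(\mu)$.

Since $\nu_p\geqslant n$, we have $(V'^{\otimes n}\otimes\mathfrak X_{\mu^\circ})^W\ne0$. Hence $F_0(M')_{\chi(\mu)}\to F_0(M)_{\chi(\mu)}$ fails to be injective in some degree. By Lemma A.7, the map $F_k(M')\to F_k(M)$ fails to be injective in that same degree for every $k$. This contradicts Lemma A.4. ∎

**A.9. Proposition.** *We have $\mathfrak E(\nabla(\lambda))\simeq\nabla_{\lambda^\circ}$ for $\lambda\in\mathcal P_{n,\nu}$.*

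*Proof.* Let $f:\nabla(\lambda)\to L(\lambda)$ be the projection to the lowest degree. Together with $x_i\mapsto0$, it induces
$$\bar f:\mathfrak E(\nabla(\lambda))\to\mathfrak X_{\lambda^\circ}=V^{\otimes n}\otimes_{U(\mathfrak h)}L(\lambda).$$
This gives an $\mathbf H$-linear map $\mathfrak E(\nabla(\lambda))\to\nabla_{\lambda^\circ}$. By exactness, the source has the graded dimension of $\mathfrak E(\Delta(\lambda))$, which is that of the target. So it suffices to prove surjectivity.

Let $v_{p,i}$ be the $i$-th basis vector of $V_p$. For $\beta\in\mathbb C^n$, let $B$ be the matrix with $v_{p,i}B=\beta_iv_{p-1,i}$ for $i\leqslant n$, and which kills the other basis vectors. Let $\sigma$ be the character of $U(\mathfrak u)$ with $\sigma(E^1_{ba})=B_{ab}$ and $\sigma(E^r_{ba})=0$ for $r>1$.

Fix $e\geqslant0$ and $l\in L(\lambda)$. Since $\nabla(\lambda)$ is cofree over $U(\mathfrak u)$, there is a vector $w$, of degree $e$ above the lowest, such that $f(\xi w)=\sigma(\xi)\,l$ for all $\xi\in U(\mathfrak u)$ of degree $e$.

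Let $u=\bigotimes_iv_{p_i,i}$ and $|\alpha|=e$, and expand $Y^\alpha(u\otimes w)$ into words in the $D_i$ and $\Gamma_i$. Only products of $e$ elements of $\mathfrak u$ of degree one survive under $\bar f$. Therefore
$$\bar f\bigl(Y^\alpha(u\otimes w)\bigr)=\beta^\alpha\Bigl(\bigotimes_iv_{p_i-\alpha_i,\,i}\Bigr)\otimes l .$$
As $\beta$ varies, the monomials $\beta^\alpha$ are linearly independent. So the image contains each map which takes one $Y^\alpha$ to a vector $(\bigotimes_iv_{p_i,i})\otimes l$, for arbitrary $p_i$ and $l$, and kills the other monomials. These vectors span $\mathfrak X_{\lambda^\circ}$, because the tensors $\bigotimes_iv_{p_i,i}$ generate $V^{\otimes n}$ over $\mathfrak h$. ∎

**A.10. Proof of Theorem A.1.** The exact functor $\mathfrak E$ matches the standard objects of the two categories bijectively, and likewise the costandard objects. It does not kill the canonical map $\Delta(\lambda)\to\nabla(\lambda)$, which is bijective in the lowest degree.

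In a highest weight category, $\operatorname{Ext}^i(\Delta(\lambda),\nabla(\mu))$ is $\mathbb C$ for $i=0$ and $\lambda=\mu$, and is zero otherwise. So $\mathfrak E$ is bijective on all these groups. The standard objects generate the bounded derived category, and so do the costandard ones. Hence $\mathfrak E$ is a derived equivalence. Being exact, it is an equivalence $\mathcal A\to\mathcal H^{fg}$. ∎
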